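\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Rem}{\mathrm{Rep}^{\mathrm{em}}}
\DeclareMathOperator{\End}{End}
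\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Representations of arbitrary Lie-Yamaguti algebras]
{Representations of Lie-Yamaguti algebras with \\ arbitrary enveloping Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the representations of any Lie-Yamaguti algebra $T$ by means of a
central extension of its standard enveloping Lie algebra $L(T)$, and determine
exactly when $L(T)$ itself suffices. For semisimple $L(T)$, this happens if and
only if $[T,T,T]=T$. Parallel results hold for infinitesimal $s$-manifolds.
Over an algebraically closed field, the category of representations of every
nonzero $T$ is wild. The category of regular representations of an infinitesimal
$s$-manifold is wild unless $L(T)$ is semisimple, and in that case we list all
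its indecomposable objects.
\end{abstract}

\maketitle

\section{Introduction}

A Lie-Yamaguti algebra is a vector space with a binary and a ternary product,
modelled on the torsion and curvature of a reductive homogeneous space
(\cite{Nomizu}, \cite{Y58}). Its representations were defined by Yamaguti
(\cite{Y69}). When the space is a regular $s$-manifold, the symmetry at a point
gives an automorphism $\sigma$ of the algebra $T$, and $(T,\sigma)$ is called an
infinitesimal $s$-manifold (\cite{Kowalski}). Takahashi (\cite{T21}) showed that
the regular quandle modules over a connected, simply connected regular
$s$-manifold correspond to the regular representations of $(T,\sigma)$.

One would like to express these representations through Lie algebras. The first
candidate is the standard enveloping Lie algebra $L(T)=T\oplus D(T)$. In
\cite{T24}, Takahashi introduced a category $\Rem(L(T),T,D(T))$ of
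$L(T)$-modules with a suitable decomposition, and identified it with the
category of those representations of $T$ which he called tight. His main theorem
states that it is equivalent to the whole category $\Rep(T)$ if $L(T)$ is
semisimple and $[T,T,T]=T$, and there is an analogue for $(T,\sigma)$ if $L(T)$
is semisimple (\cite[Corollaries 6.5, 6.8]{T24}). He also asked what can be said
about $T$, or $(T,\sigma)$, when all representations are tight
(\cite[Remarks 6.6, 6.9]{T24}).

In this paper we remove the hypotheses from both theorems and answer both
questions. We replace $L(T)$ by the universal enveloping triple
$\hL(T)=T\oplus\hD(T)$, and prove that
\[
\Rep(T)\simeq\Rem(\hL(T),T,\hD(T))
\]
for every $T$, with a similar equivalence for every $(T,\sigma)$
(Theorem \ref{thm_main}). The kernel $Z(T)$ of $\hL(T)\to L(T)$ fits into an
exact sequence
\[
H_1(D(T),T)\to H_2(L(T))\to Z(T)\to T/[T,T,T]\to H_1(L(T))\to 0,
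\]
and all representations of $T$ are tight if and only if $Z(T)=0$
(Theorems \ref{thm_sequence} and \ref{thm_tight}). The criterion for
$(T,\sigma)$ is Theorem \ref{thm_tight_ism}. If $L(T)$ is semisimple, then
$\hL(T)=L(T)\times T/[T,T,T]$. In this case the condition $[T,T,T]=T$ is
necessary in the strongest sense: when it fails, no functor at all is an
equivalence between $\Rep(T)$ and $\Rem(L(T),T,D(T))$
(Theorem \ref{thm_converse}).

We then decide, over an algebraically closed field, when such a description can
be turned into a list. If $L(T)$ is semisimple, we classify the indecomposable
regular representations of $(T,\sigma)$ by highest weights and Jordan blocks
(Theorem \ref{thm_list}). In all other cases the problem is wild: this holds for
regular representations whenever $L(T)$ is not semisimple, and for $\Rep(T)$ and
$\Rep(T,\sigma)$ whenever $T\neq0$ (Theorem \ref{thm_wild}).

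The Lie algebra $\hL(T)$ is not new. It is the free reductive pair of Benayadi,
Bordemann and Wagemann (\cite{BBW}), who constructed it as a left adjoint and
showed that it is a central extension of $L(T)$. For Lie triple systems it goes
back to Jacobson (\cite{Jacobson}), and Smirnov (\cite{Smirnov}) characterized
it by the vanishing of a graded second cohomology group. Modules over Lie triple
systems were related to Lie algebras with involution in \cite{Harris} and
\cite{HP}. The module that we attach to a representation is, in the tight case,
the one of \cite[Proposition 6.1]{T24}. Theorem \ref{thm_list} may be compared
with Uematsu's classification of irreducible modules over certain finite
quandles (\cite{Uematsu}).

The paper is arranged as follows. Section 2 introduces the enveloping Lie
algebras, and Section 3 computes $Z(T)$. The equivalences are proved in
Section 4. Section 5 treats tightness and the case of semisimple $L(T)$.
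Section 6 contains the classification and the wildness results.

\section{Lie-Yamaguti algebras and infinitesimal $s$-manifolds}

The base field $\K$ has characteristic $0$. Lie-Yamaguti algebras, Lie algebras
and modules are finite dimensional, unless they are given by generators and
relations.

\subsection{Lie-Yamaguti algebras}

\begin{definition}[\cite{Y69}]
A \emph{Lie-Yamaguti algebra} is a vector space $T$ with a bilinear product
$x*y$ and a trilinear product $[x,y,z]$, both alternating in $x,y$, such that
each map $D_{x,y}=[x,y,\,\cdot\,]$ is a derivation of both products and
\[
\sum_{\mathrm{cyclic}}\bigl([x,y,z]+(x*y)*z\bigr)=0,\qquad
\sum_{\mathrm{cyclic}}D_{x*y,z}=0.
\]
\end{definition}

An \emph{enveloping triple} $(\fg,T,\fh)$ of $T$ is a Lie algebra
$\fg=T\oplus\fh$ such that $\fh$ is a subalgebra, $[\fh,T]\subseteq T$, and
\[
x*y=[x,y]_T,\qquad [x,y,z]=[[x,y]_\fh,z]\qquad(x,y,z\in T).
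\]
Here subscripts denote components. The triple is \emph{minimal} if the elements
$[x,y]_\fh$ span $\fh$. In that case $T$ generates $\fg$ and
$[\fh,T]=[T,T,T]$.

The span $D(T)\subseteq\End(T)$ of the $D_{x,y}$ gives a minimal enveloping
triple $(L(T),T,D(T))$, in which $[x,y]=x*y+D_{x,y}$ and $[h,x]=h(x)$ for
$h\in D(T)$ (\cite{Nomizu}, \cite{Y58}). As in \cite{T24}, $T$ is called
\emph{$L$-semisimple} if $L(T)$ is semisimple.

\begin{definition}
Let $\hL(T)$ be the Lie algebra generated by the vector space $T$ subject to
\begin{equation}\label{eq_rel}
[d(x,y),z]=[x,y,z]\quad(x,y,z\in T),\qquad\text{where } d(x,y):=[x,y]-x*y.
\end{equation}
The span of the $d(x,y)$ is denoted by $\hD(T)$.
\end{definition}

This presentation differs from the construction in \cite{BBW}, so we verify the
properties that we need.

\begin{proposition}[cf.\ \cite{BBW}]\label{prop_univ}
$(\hL(T),T,\hD(T))$ is a finite dimensional minimal enveloping triple. For each
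minimal enveloping triple $(\fg,T,\fh)$, the identity of $T$ extends to a
surjective homomorphism $\pi:\hL(T)\to\fg$ with $\pi^{-1}(\fh)=\hD(T)$. Its
kernel $Z_\fg$ is central.
\end{proposition}

\begin{proof}
In $\fg$ we have $[x,y]-x*y=[x,y]_\fh$. Hence \eqref{eq_rel} holds there, $\pi$
exists, and $\pi(\hD(T))=\fh$. Taking $\fg=L(T)$, we see that $T$ embeds in
$\hL(T)$ and that $T\cap\hD(T)=0$. Since $D_{x,y}$ is a derivation of $*$, the
Jacobi identity gives
\[
[d(x,y),d(z,w)]=d(D_{x,y}z,w)+d(z,D_{x,y}w).
\]
So $T\oplus\hD(T)$ is a subalgebra containing the generators, and is all of
$\hL(T)$. This gives the first assertion and $\pi^{-1}(\fh)=\hD(T)$. Finally
$[Z_\fg,T]\subseteq Z_\fg\cap T=0$, so $Z_\fg$ is central.
\end{proof}

We write $Z(T):=Z_{L(T)}$. Thus $\sum d(x_i,y_i)\in Z(T)$ if and only if
$\sum D_{x_i,y_i}=0$.

\subsection{Infinitesimal $s$-manifolds}

An \emph{infinitesimal $s$-manifold} is a pair $(T,\sigma)$, where $\sigma$ is
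an automorphism of $T$ that commutes with every $D_{x,y}$ and $\sigma-1$ is
invertible. A \emph{local regular $s$-pair} is a Lie algebra $\fg$ with an
automorphism $\varphi$ such that
$\fg=\Img(\varphi-1)\oplus\Ker(\varphi-1)$. An example is $L(T)$ with
$L(\sigma):=\sigma\oplus1$.

\begin{construction}
The map $\sigma$ extends to an automorphism $\hat\sigma$ of $\hL(T)$ which lies
over $L(\sigma)$. Therefore $C:=(\hat\sigma-1)\hD(T)$ is contained in $Z(T)$,
and is a central ideal. Put
\[
\hL(T,\sigma):=\hL(T)/C,\qquad Z(T,\sigma):=Z(T)/C.
\]
The induced automorphism $\hat\varphi$ of $\hL(T,\sigma)=T\oplus\hD(T)/C$ is
$\sigma\oplus1$. So $(\hL(T,\sigma),\hat\varphi)$ is a local regular $s$-pair.
\end{construction}

\section{The kernel $Z(T)$}

Let $(\Lambda^\bullet\fg,\partial)$ be the Chevalley-Eilenberg complex of $\fg$,
with homology $H_\bullet(\fg)$. We adapt the usual construction of universal
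central extensions.

\begin{theorem}\label{thm_sequence}
For every minimal enveloping triple $(\fg,T,\fh)$ there is an exact sequence
\[
H_1(\fh,T)\to H_2(\fg)\to Z_\fg\to T/[T,T,T]\to H_1(\fg)\to0.
\]
The first map is induced by $h\otimes x\mapsto h\wedge x$, and the map to
$H_1(\fg)=\fg/[\fg,\fg]$ by the inclusion $T\subseteq\fg$.
\end{theorem}

\begin{proof}
The spaces $K_n=\Lambda^{n-1}\fh\wedge T$ $(n\geq1)$ form a subcomplex of
$\Lambda^\bullet\fg$. Up to signs and a shift, it is the complex of $\fh$ with
coefficients in $T$. So $H_2(K_\bullet)=H_1(\fh,T)$ and
$H_1(K_\bullet)=T/[T,T,T]$. Let $Q_\bullet$ be the quotient complex. Then
$Q_1=\fg/T\cong\fh$ and
\[
P:=Q_2/\partial Q_3=\Lambda^2\fg/(\fh\wedge T+\partial\Lambda^3\fg).
\]
Write $c(a,b)\in P$ for the class of $a\wedge b$.

For $a,b\in\fg$, choose lifts $\hat a,\hat b\in\hL(T)$. The element
$[\hat a,\hat b]_{\hD(T)}$ does not depend on the lifts, because $Z_\fg$ is
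central. By the Jacobi identity and $[\hD(T),T]\subseteq T$, it defines a map
$\beta:P\to\hD(T)$. This map is surjective, as $\beta(c(x,y))=d(x,y)$.

Let $\fg\oplus P$ be the central extension of $\fg$ with cocycle $c$. Since
$c(\fh,T)=0$, the elements $(x,0)$ with $x\in T$ satisfy \eqref{eq_rel}. We
obtain a homomorphism $(\pi,\gamma):\hL(T)\to\fg\oplus P$ with $\gamma(T)=0$ and
$\gamma([\hat a,\hat b])=c(a,b)$. Hence $\gamma\beta=1$, and $\beta$ is
bijective.

Under $\beta$, the map $\partial:P\to Q_1$ becomes $\pm\pi:\hD(T)\to\fh$.
Consequently $H_2(Q_\bullet)\cong Z_\fg$ and $H_1(Q_\bullet)=0$. The assertion
is now the long exact homology sequence.
\end{proof}

\begin{proposition}\label{prop_Z_ism}
Let $(T,\sigma)$ be an infinitesimal $s$-manifold, $\fg=L(T)$ and
$\varphi=L(\sigma)$. Then
\[
Z(T,\sigma)\cong H_2\bigl(\Lambda^\bullet\fg/(\varphi-1)\Lambda^\bullet\fg\bigr).
\]
This space is a quotient of $H_2(\fg)$. If $\sigma$ is semisimple, it is
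isomorphic to $H_2(\fg)^\varphi$.
\end{proposition}

\begin{proof}
We keep the notation of the last proof. The map $\varphi-1$ is invertible on
$K_\bullet$, so the displayed complex is $Q_\bullet/(\varphi-1)Q_\bullet$. Since
$\beta\varphi=\hat\sigma\beta$, its second homology is the kernel of
$\hD(T)/C\to D(T)$, which is $Z(T,\sigma)$.

By Theorem \ref{thm_sequence}, the cokernel of $H_2(\fg)\to Z(T,\sigma)$ is an
equivariant subquotient of $T/[T,T,T]$. On it $\sigma-1$ is both invertible and
zero, so it vanishes. If $\varphi$ is semisimple, taking coinvariants commutes
with homology and agrees with taking invariants.
\end{proof}

\begin{proposition}\label{prop_product}
Let $T$ be $L$-semisimple, and let $x\mapsto\bar x$ be the projection onto the
abelian Lie algebra $\fa:=T/[T,T,T]$. Then $x\mapsto(x,\bar x)$ extends to an
isomorphism $\hL(T)\cong L(T)\times\fa$. It maps $\hD(T)$ onto $D(T)\times\fa$
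and $Z(T)$ onto $\fa$.
\end{proposition}

\begin{proof}
By Levi's theorem, a central extension of a semisimple Lie algebra is the
product of that algebra and its own abelianization. By \eqref{eq_rel}, the
abelianization of $\hL(T)$ is $\fa$. The rest follows from
Proposition \ref{prop_univ}.
\end{proof}

\section{Correspondence of representations}

\subsection{Representations}

\begin{definition}[\cite{Y69}, \cite{T21}]
A \emph{representation} of $T$ is a vector space $V$ with a linear map
$\rho:T\to\End(V)$ and bilinear maps $\delta,\theta:T\times T\to\End(V)$
satisfying
\begin{align}
\delta(x,y)&=[\rho(x),\rho(y)]-\rho(x*y)+\theta(y,x)-\theta(x,y),\tag{R1}\\
\theta(w,x*y)&=\rho(x)\theta(w,y)-\rho(y)\theta(w,x),\tag{R2}\\
\theta(x*y,z)&=\theta(x,z)\rho(y)-\theta(y,z)\rho(x),\tag{R3}\\
\delta(x,y)\theta(w,z)-\theta(w,[x,y,z])
 &=\theta(x,z)\theta(w,y)-\theta(y,z)\theta(w,x),\tag{R4}\\
[\delta(x,y),\rho(z)]&=\rho([x,y,z]),\tag{R5}\\
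[\delta(x,y),\theta(w,z)]&=\theta([x,y,w],z)+\theta(w,[x,y,z]).\tag{R6}
\end{align}
A representation of $(T,\sigma)$ has in addition an invertible $\psi\in\End(V)$
which commutes with all $\delta(x,y)$ and satisfies
\begin{equation}\label{eq_psi}
\rho(\sigma x)\psi=\psi\rho(x),\quad
\theta(x,\sigma y)=\psi\theta(x,y),\quad
\theta(\sigma x,y)\psi=\theta(x,y).
\end{equation}
It is \emph{regular} if $\psi-1$ is invertible. Morphisms are linear maps
commuting with all the operators. The resulting categories are written
$\Rep(T)$, $\Rep(T,\sigma)$ and $\Rep^{\mathrm r}(T,\sigma)$.
\end{definition}

If $\varphi$ is an automorphism of a Lie algebra $\fg$, a
\emph{$\varphi$-module} is a $\fg$-module $M$ with an invertible linear map
$\Psi$ such that $\Psi(am)=\varphi(a)\Psi(m)$ for $a\in\fg$ and $m\in M$.

\begin{definition}[{\cite[\S4]{T24}}]
A \emph{representation} of an enveloping triple $(\fg,T,\fh)$ is a $\fg$-module
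with an $\fh$-stable decomposition $M=M_\rn\oplus M_\rs$ such that
$TM_\rs\subseteq M_\rn$. It is \emph{effective} if $T$ annihilates no nonzero
element of $M_\rs$, and \emph{minimal} if $(TM_\rn)_\rs=M_\rs$.

A representation of a local regular $s$-pair $(\fg,\varphi)$ is a
$\varphi$-module which is a representation of the triple
$(\fg,\Img(\varphi-1),\Ker(\varphi-1))$, with $\Psi M_\rn=M_\rn$ and
$\Psi|_{M_\rs}=1$.

Morphisms are module homomorphisms that respect the decompositions, and $\Psi$
when it is present. The categories of effective and minimal representations are
written $\Rem(\fg,T,\fh)$ and $\Rem(\fg,\varphi)$.
\end{definition}

By \cite[Propositions 4.10, 4.11, 4.13]{T24}, the formulas
\begin{equation}\label{eq_R}
\rho(x)v=(xv)_\rn,\quad \theta(x,y)v=y(xv)_\rs,\quad
\delta(x,y)v=[x,y]_\fh v,\quad \psi=\Psi|_{M_\rn}
\end{equation}
make $M_\rn$ a representation of $T$, or of $(T,\sigma)$, functorially in $M$.
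We denote this functor by $\cR$.

Every $\fg$-module, and every $\varphi$-module, is an effective and minimal
representation with $M_\rs=0$. In this way these modules form full subcategories
of $\Rep(T)$ and $\Rep(T,\sigma)$, provided that the triple is minimal.

\subsection{The equivalence}

\begin{theorem}\label{thm_main}
(1) For every Lie-Yamaguti algebra $T$, the functor
\[
\cR:\Rem(\hL(T),T,\hD(T))\to\Rep(T)
\]
is an equivalence.

(2) For every infinitesimal $s$-manifold $(T,\sigma)$, the functor
\[
\cR:\Rem(\hL(T,\sigma),\hat\varphi)\to\Rep(T,\sigma)
\]
is an equivalence.
\end{theorem}

\begin{proof}
(1) Let $V$ be a representation of $T$. For $x\in T$ and $v\in V$, define
$s(x,v)\in\Hom(T,V)$ by $s(x,v)(z)=\theta(x,z)v$. Let $S(V)$ be the span of
these maps. On $\cM(V):=V\oplus S(V)$ consider the operators
\begin{align*}
\ell_x(v,f)&=(\rho(x)v+f(x),\ s(x,v)),\\
\Delta_{x,y}(v,f)&=(\delta(x,y)v,\ \delta(x,y)\circ f-f\circ D_{x,y}).
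\end{align*}
The second one preserves $\cM(V)$, because (R6) says that
\begin{equation}\label{eq_S}
\delta(x,y)\circ s(w,v)-s(w,v)\circ D_{x,y}=s(w,\delta(x,y)v)+s([x,y,w],v).
\end{equation}

We claim that $[\ell_x,\ell_y]-\ell_{x*y}=\Delta_{x,y}$. We have
\begin{align*}
\ell_x\ell_y(v,0)&=(\rho(x)\rho(y)v+\theta(y,x)v,\ s(x,\rho(y)v)),\\
\ell_x\ell_y(0,s(w,v))&=(\rho(x)\theta(w,y)v,\ s(x,\theta(w,y)v)).
\end{align*}
So the two components of the claim on $(v,0)$ are (R1) and (R3), and those on
$(0,s(w,v))$ are (R2) and (R4). Next, (R5) and \eqref{eq_S} give
\[
[\Delta_{x,y},\ell_z](v,f)
=\bigl(\rho([x,y,z])v+f([x,y,z]),\ s([x,y,z],v)\bigr)=\ell_{[x,y,z]}(v,f).
\]
Thus the $\ell_x$ satisfy \eqref{eq_rel}. They make $\cM(V)$ an
$\hL(T)$-module on which $d(x,y)$ acts by $\Delta_{x,y}$.

With $\cM(V)_\rn=V$ and $\cM(V)_\rs=S(V)$, this is a representation of the
triple. It is effective since $\ell_x(0,f)=(f(x),0)$, and minimal by the
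definition of $S(V)$. A morphism $\chi:V\to V'$ induces
$(v,f)\mapsto(\chi v,\chi\circ f)$, so $\cM$ is a functor. From \eqref{eq_R} we
read off that $\cR\cM(V)=V$.

Conversely, let $M$ be effective and minimal, and put $V=\cR(M)$. Define
\[
\varepsilon:M_\rn\oplus M_\rs\to V\oplus\Hom(T,V),\qquad
v+m\mapsto(v,\ z\mapsto zm).
\]
It sends $(xv)_\rs$ to $(0,s(x,v))$. It is injective because $M$ is effective,
and its image is $\cM(V)$ because $M$ is minimal. From
$x(v+m)=(\rho(x)v+xm)+(xv)_\rs$ we get
$\varepsilon\circ x=\ell_x\circ\varepsilon$. As $T$ generates $\hL(T)$, the map
$\varepsilon$ is an isomorphism $M\cong\cM\cR(M)$, natural in $M$.

(2) Given $(V,\psi)$, put $\Psi(v,f)=(\psi v,f)$ on $\cM(V)$. By \eqref{eq_psi},
we have $s(\sigma x,\psi v)=s(x,v)$ and $f(\sigma x)=\psi f(x)$ for
$f\in S(V)$. Hence $\Psi\ell_x=\ell_{\sigma x}\Psi$, and $\cM(V)$ is a
$\hat\sigma$-module. Since $\psi$ commutes with $\delta(x,y)$, the map $\Psi$
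commutes with $\hD(T)$. So $C$ acts by zero, and $\cM(V)$ is a representation of
$(\hL(T,\sigma),\hat\varphi)$. The isomorphism $\varepsilon$ commutes with
$\Psi$, which is $\psi\oplus1$ on both sides.
\end{proof}

\begin{remark}
The proof uses neither the characteristic nor finite dimensionality.
\end{remark}

\section{Tight representations}

\subsection{The criteria}

A representation $V$ is \emph{tight} if $\sum D_{x_i,y_i}=0$ implies
$\sum\delta(x_i,y_i)=0$ (\cite[Lemma 5.4]{T24}). By the formula for
$\Delta_{x,y}$, this means exactly that $Z(T)$ annihilates $\cM(V)$.

\begin{corollary}\label{cor_unique}
Let $(\fg,T,\fh)$ be a minimal enveloping triple. Then
$\cR:\Rem(\fg,T,\fh)\to\Rep(T)$ is fully faithful, and its essential image
consists of the $V$ such that $Z_\fg$ annihilates $\cM(V)$. It is an equivalence
if and only if $\pi:\hL(T)\to\fg$ is an isomorphism.
\end{corollary}

\begin{proof}
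The representations of $(\fg,T,\fh)$ are those of $(\hL(T),T,\hD(T))$ that are
annihilated by $Z_\fg$. So the first assertion follows from
Theorem \ref{thm_main}. By Ado's theorem there is a faithful $\hL(T)$-module
$M$. If we give it $M_\rs=0$, then $\cR(M)$ is in the essential image only when
$Z_\fg=0$.
\end{proof}

Taking $\fg=L(T)$ and using Theorem \ref{thm_sequence}, we obtain the answer to
the question of \cite[Remark 6.6]{T24}.

\begin{theorem}\label{thm_tight}
For a Lie-Yamaguti algebra $T$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every representation of $T$ is tight.
\item $\cR:\Rem(L(T),T,D(T))\to\Rep(T)$ is an equivalence.
\item $Z(T)=0$.
\item $H_1(D(T),T)\to H_2(L(T))$ is surjective, and
$[L(T),L(T)]\cap T=[T,T,T]$. \qed
\end{enumerate}
\end{theorem}

Since $[L(T),L(T)]=[T,T]+[T,T,T]$, the second half of (d) is the necessary
condition found in \cite[Remark 6.6]{T24}. The first half is what has to be
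added to make it sufficient.

\begin{example}
Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$.

(1) The condition $[T,T,T]=T$ alone is not sufficient. Let
$A=\K[u,v]/(u,v)^2$ and $T=\langle e,f\rangle\otimes A$. Then
$L(T)=\mathfrak{sl}_2\otimes A$ and $D(T)=h\otimes A$. The element $h\otimes1$
is central in $D(T)$ and acts invertibly on $T$. So $[T,T,T]=T$,
$H_1(D(T),T)=0$ and $Z(T)\cong H_2(L(T))$. Let $\omega$ be the alternating form
on $A$ with $\omega(u,v)=1$ and $\omega(1,A)=0$. Its product with the Killing
form of $\mathfrak{sl}_2$ is a $2$-cocycle which does not vanish on the
commuting pair $h\otimes u$, $h\otimes v$. Hence $Z(T)\neq0$.

(2) All representations may be tight although $H_2(L(T))\ne0$ and
$[T,T,T]\neq T$. Take $L(T)=\mathfrak{sl}_2\times\langle a,b\rangle$ with $a,b$
central, $T=\langle e,f,a,b\rangle$ and $D(T)=\langle h+a\rangle$. Then
$H_2(L(T))$ is spanned by $a\wedge b$, which is homologous to $(h+a)\wedge b$.
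Also $[L(T),L(T)]\cap T=\langle e,f\rangle=[T,T,T]$. So (d) holds.
\end{example}

For infinitesimal $s$-manifolds we need an equivariant form of Ado's theorem.

\begin{lemma}\label{lem_ado}
For any automorphism $\varphi$ of a Lie algebra $\fg$, there is a
$\varphi$-module on which $\fg$ acts faithfully.
\end{lemma}

\begin{proof}
Take a faithful module over $\mathrm{Der}(\fg)\ltimes\fg$, and let $J$ be its
annihilator in $U(\fg)$. This ideal has finite codimension, meets $\fg$ in $0$,
and is stable under $\mathrm{Der}(\fg)$. The terms of the standard filtration of
$U(\fg)$ are rational $\mathrm{Aut}(\fg)$-modules. So $J$ is stable under the
identity component of $\mathrm{Aut}(\fg)$, and hence under some $\varphi^k$ with
$k\geq1$. Now take $U(\fg)/\bigcap_{j=0}^{k-1}\varphi^j(J)$, with $\Psi$ induced
by $\varphi$.
\end{proof}

\begin{theorem}\label{thm_tight_ism}
For an infinitesimal $s$-manifold $(T,\sigma)$, the following are equivalent.
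\begin{enumerate}[(a)]
\item Every representation of $(T,\sigma)$ is tight.
\item Every regular representation of $(T,\sigma)$ is tight.
\item $\cR:\Rem(L(T),L(\sigma))\to\Rep(T,\sigma)$ is an equivalence.
\item $Z(T,\sigma)=0$.
\end{enumerate}
They hold if $H_2(L(T))=0$. For semisimple $\sigma$, they are equivalent to
$H_2(L(T))^{L(\sigma)}=0$.
\end{theorem}

\begin{proof}
Theorem \ref{thm_main} gives (d)$\Rightarrow$(c), and
(c)$\Rightarrow$(a)$\Rightarrow$(b) is clear from \eqref{eq_R}. Assume (b).
Apply Lemma \ref{lem_ado} to $(\hL(T,\sigma),\hat\varphi)$, and rescale $\Psi$
so that $1$ is not an eigenvalue. With $M_\rs=0$ we get a regular
representation on which $Z(T,\sigma)$ acts faithfully. Its tightness gives (d).
The last assertions follow from Proposition \ref{prop_Z_ism}.
\end{proof}

\subsection{The $L$-semisimple case}

Theorem \ref{thm_main} and Proposition \ref{prop_product} give a description in
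terms of $L(T)$-modules which does not require $[T,T,T]=T$.

\begin{corollary}\label{cor_ss}
Let $T$ be $L$-semisimple and $\fa=T/[T,T,T]$. Then $\Rep(T)$ is equivalent to
the category of the following data:
\begin{itemize}
\item an $L(T)$-module with a $D(T)$-stable decomposition $M=M_\rn\oplus M_\rs$;
\item a linear map $\lambda:\fa\to\End_{L(T)}(M)$ whose values commute with each
other and preserve $M_\rn$ and $M_\rs$.
\end{itemize}
These are subject to the conditions that the operators $x+\lambda(\bar x)$,
$x\in T$, map $M_\rs$ into $M_\rn$ and have no common kernel in $M_\rs$, and
that $(TM_\rn)_\rs=M_\rs$. The tight representations are those with
$\lambda=0$. \qed
\end{corollary}

To build representations with $M_\rs\neq0$, we use two tools.

\begin{construction}\label{const_ip}
Let $(\fg,T,\fh)$ be an enveloping triple, $M$ a $\fg$-module and $W$ an
$\fh$-module. Let $i:W\to M$ and $p:M\to W$ be $\fh$-homomorphisms with $pi=1$
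and $p(T\,i(W))=0$. Then $M_\rn=\Ker p$ and $M_\rs=i(W)$ define a representation
of the triple. It is minimal if and only if $p(TM)=W$.
\end{construction}

\begin{lemma}\label{lem_supply}
Suppose that $\fg=L(T)$ is reductive and not abelian. Let $\Sigma$ be a finite
set of simple $\fg$-modules. Then there is a nonzero semisimple $\fg$-module $N$
that has no constituent in $\Sigma$ and is generated by a vector $v$ with
$D(T)v=0$.

If $\K$ is algebraically closed, $\fg$ is semisimple and $(T,\sigma)$ is an
infinitesimal $s$-manifold, we can take $N$ to be an $L(\sigma)$-module with
$\Psi v=v$.
\end{lemma}

\begin{proof}
We first find a module $N_1$, annihilated by the center of $\fg$, and
$v_1\in N_1$ with $D(T)v_1=0$ and $\fg v_1\neq0$. If $D(T)=0$, take a noncentral
element of the adjoint module. Otherwise take the projection of $\fg$ onto
$D(T)$ along $T$, as an element of $N_1=\End(\fg)$. It is not $\fg$-invariant,
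because $D(T)$ acts faithfully on $T$ and so is not an ideal.

Choose $\xi\in N_1^*$ with $\xi(\fg v_1)\neq0$, and put $F(u)=\xi(uv_1)$ for
$u\in U(\fg)$. The dual of the coalgebra $U(\fg)$ is a formal power series ring,
and $F$ is a nonconstant element of it. So the powers
$F^k(u)=\xi^{\otimes k}(uv_1^{\otimes k})$ are linearly independent. The matrix
coefficients of the modules in $\Sigma$ span a finite dimensional space. Hence
some $v_1^{\otimes k}$ has a nonzero component $v$ in the sum of the isotypic
components of $N_1^{\otimes k}$ whose types are not in $\Sigma$. Put
$N=U(\fg)v$.

For the second assertion, let $\varphi=L(\sigma)$. Take $N_1=\End(\fg)$, with
$\Psi$ the conjugation by $\varphi$, and $v_1=\varphi$. This vector is invariant
under $D(T)$ and $\Psi$, but not under $\fg$, since $\varphi\neq1$. There are
only finitely many simple $\fg$-modules of each dimension, so we may enlarge
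$\Sigma$ to a finite set stable under twisting by $\varphi$. Then the above
construction gives $\Psi v=v$ and $\Psi N=N$.
\end{proof}

\begin{theorem}\label{thm_converse}
For an $L$-semisimple Lie-Yamaguti algebra $T$, the following are equivalent.
\begin{enumerate}[(a)]
\item $[T,T,T]=T$.
\item Every representation of $T$ is tight.
\item $\Rep(T)$ and $\Rem(L(T),T,D(T))$ are equivalent as abstract categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop_product} and Theorem \ref{thm_tight} give
(a)$\Leftrightarrow$(b)$\Rightarrow$(c). Suppose that $\fa=T/[T,T,T]\neq0$. We
distinguish the two categories by the following property.
\begin{quote}
$(*)$ If $z$ is a natural endomorphism of the identity functor and $z_M$ is
nilpotent for every object $M$, then $z^2=0$.
\end{quote}

Use Corollary \ref{cor_ss}, and fix $0\neq a\in\fa$. The nilpotent parts of the
operators $\lambda(a)$ form a natural endomorphism $z$ of the identity functor
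of $\Rep(T)$. Take $M=M_\rn=\K^3$ with the trivial action of $L(T)$, and choose
$\lambda$ so that $\lambda(a)$ is a nilpotent Jordan block. Then $z_M^2\neq0$,
so $\Rep(T)$ does not satisfy $(*)$.

Now put $\fg=L(T)$, and let $z$ be as in $(*)$ for $\Rem(\fg,T,D(T))$. By
Schur's lemma and Weyl's theorem, $z$ vanishes on all objects with $M_\rs=0$.
Let $M$ be any object. By Lemma \ref{lem_supply}, choose $(N,v)$ such that $N$
has no constituent in common with $M\otimes M^*$. Then
$\Hom_\fg(M,N\otimes M)=0$. Apply Construction \ref{const_ip} to
\[
M'=M\oplus(N\otimes M),\quad W=M_\rs,\quad i(w)=(w,v\otimes w),\quad
p(m,m')=m_\rs.
\]
The result is effective and minimal because $M$ is. The projection $M'\to M$ is
a morphism. So is the inclusion $N\otimes M\to M'$, if we put
$(N\otimes M)_\rs=0$.

It follows that $z_{M'}$ kills $N\otimes M$. It also preserves $M\oplus0$, so
its image lies in $M\oplus0$. Since $M'_\rs\cap(M\oplus0)=0$, we get
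$z_{M'}(M'_\rs)=0$. Projecting to $M$ gives $z_M(M_\rs)=0$. Thus $z_M$ kills
$M_1=U(\fg)M_\rs$. On the other hand, $M\to M/M_1$ is a morphism to an object
with zero $\rs$-part, so $z_M(M)\subseteq M_1$. Therefore $z_M^2=0$, and $(*)$
holds.
\end{proof}

\section{Classification of representations}

In this section $\K$ is algebraically closed. We write $J_k(a)$ for the Jordan
block of size $k$ with eigenvalue $a$.

\subsection{Regular representations}

Let $(T,\sigma)$ be an $L$-semisimple infinitesimal $s$-manifold, and put
$\fg=L(T)$ and $\varphi=L(\sigma)$. Twisting by $\varphi$ permutes the
isomorphism classes of simple $\fg$-modules, or equivalently the dominant
integral weights, with finite orbits. For an orbit $O$, let $E_O$ be the direct
sum of one module from each class in $O$. Fix a map $\Phi_O$ that makes $E_O$ a
$\varphi$-module. If $O$ is the \emph{trivial orbit}, consisting of the trivial
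module, we take $\Phi_O=1$. For $a\in\K^\times$ and $k\geq1$, define
\[
E(O,a,k):=(E_O\otimes\K^k,\ \Phi_O\otimes J_k(a)).
\]

\begin{lemma}\label{lem_phi}
(1) The maps $\varphi$ and $\Phi_O$ are semisimple.

(2) The $E(O,a,k)$ are exactly the indecomposable $\varphi$-modules, up to
isomorphism. The isomorphism class of $E(O,a,k)$ determines, and is determined
by, $(O,a^{|O|},k)$. The module is simple if and only if $k=1$.
\end{lemma}

\begin{proof}
(1) The logarithm of the unipotent part of $\varphi$ is a nilpotent derivation
$\ad e$. It commutes with $\varphi$ and vanishes on $D(T)$. So $e$ is a central
element of $D(T)$. Since $\ad e$ is nilpotent, $e$ is orthogonal to $D(T)$ for
the Killing form. Being fixed by $\varphi$, it is also orthogonal to
$T=\Img(\varphi-1)$. Hence $e=0$.

Conjugation by $\Phi_O$ is therefore semisimple on the image of $\fg$ in
$\End(E_O)$. So the unipotent part of $\Phi_O$ commutes with $\fg$. As $E_O$ is
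multiplicity free, this unipotent part is $1$.

(2) This is Clifford theory for an infinite cyclic group. A $\varphi$-module is
a direct sum of modules $M$ with all constituents in a single orbit $O$. Put
$n=|O|$ and fix a simple summand $E$ of $E_O$. If $M_E$ is the isotypic
component of $M$ of type $E$, then $M=\bigoplus_{j=0}^{n-1}\Psi^jM_E$. By
Schur's lemma,
\[
(M_E,\Psi^n)=(E\otimes W,\ \Phi_O^n\otimes P)
\]
for a vector space $W$ and $P\in GL(W)$. The functor $M\mapsto(W,P)$ is an
equivalence, with inverse given by induction from $\varphi^n$ to $\varphi$. It
sends $E(O,a,k)$ to $J_k(a)^n$, which is conjugate to $J_k(a^n)$.
\end{proof}

Call $(O,a,k)$ \emph{admissible} if either $1$ is not an eigenvalue of
$a\Phi_O$, or $k=1$ and $O$ is not the trivial orbit. For such a triple let
\[
V(O,a,k):=\Img(\Psi-1)\subseteq E(O,a,k),
\]
with the operators \eqref{eq_R} for $M_\rn=\Img(\Psi-1)$ and
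$M_\rs=\Ker(\Psi-1)$.

\begin{theorem}\label{thm_list}
Let $(T,\sigma)$ be an $L$-semisimple infinitesimal $s$-manifold. Its
indecomposable regular representations are exactly the $V(O,a,k)$ with
$(O,a,k)$ admissible. Two of them are isomorphic if and only if they have the
same $(O,a^{|O|},k)$. The representation $V(O,a,k)$ has length $k$, and all its
composition factors are isomorphic to $V(O,a,1)$.

In particular, a regular representation is completely reducible if and only if
$\psi$ is semisimple.
\end{theorem}

\begin{proof}
Since $H_2(\fg)=0$, Theorem \ref{thm_tight_ism} identifies the regular
representations with the objects of $\Rem(\fg,\varphi)$ for which $\Psi-1$ is
invertible on $M_\rn$. For these objects $M_\rn=\Img(\Psi-1)$ and
$M_\rs=\Ker(\Psi-1)$. So their morphisms are just the morphisms of
$\varphi$-modules.

Conversely, suppose that a $\varphi$-module $M$ is the direct sum of
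$M_\rn:=\Img(\Psi-1)$ and $M_\rs:=\Ker(\Psi-1)$. Both summands are
$D(T)$-stable. For $x\in T$ and $m\in M_\rs$ we have
$(\Psi-1)(xm)=((\sigma-1)x)m$, so $TM_\rs\subseteq M_\rn$. Thus $M$ is a
representation of $(\fg,\varphi)$. As $T$ generates $\fg$, it is effective if
and only if $M^\fg\cap M_\rs=0$, and minimal if and only if $M=M_\rn+\fg M$.

Each of these conditions holds for a direct sum if and only if it holds for the
summands, so it suffices to test them on $E(O,a,k)$. By
Lemma \ref{lem_phi} (1), all Jordan blocks of $\Psi$ have size $k$. Hence the
decomposition exists if and only if $k=1$ or $1$ is not an eigenvalue of
$a\Phi_O$. Effectiveness and minimality are automatic for nontrivial $O$, and
mean $M_\rs=0$ for trivial $O$. Together these conditions are admissibility.
Lemma \ref{lem_phi} (2) now gives the first two assertions.

A nonzero subrepresentation of $V(O,a,1)$ is regular, so it comes from a nonzero
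morphism to the simple $\varphi$-module $E(O,a,1)$. This morphism is surjective,
and hence surjective on $\rn$-parts. So $V(O,a,1)$ is irreducible. For $k\geq2$
we have $V(O,a,k)=E(O,a,k)$, which is filtered by $k$ copies of $V(O,a,1)$.
Finally, $\psi$ is semisimple on $V(O,a,k)$ exactly when $k=1$.
\end{proof}

\begin{example}
Let $\fg=\mathfrak{sl}_2$, and let $\varphi$ be the conjugation by
$\mathrm{diag}(q,q^{-1})$ with $q^2\neq1$. The irreducible regular
representations are indexed by the pairs $(n,a)\neq(0,1)$ with $n\geq0$ and
$a\in\K^\times$. The one for $(n,a)$ is the sum of the weight spaces of
$\Sym^n\K^2$ whose weights $m$ satisfy $aq^m\neq1$. It has a nonsplit
self-extension if and only if no weight space has been omitted.
\end{example}

\begin{remark}
By the main theorem of \cite{T21}, Theorem \ref{thm_list} classifies the regular
quandle modules over a connected, simply connected complex analytic regular
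$s$-manifold whose infinitesimal $s$-manifold is $L$-semisimple.
\end{remark}

\subsection{Wildness}

A category of representations is \emph{wild} if it receives an exact
$\K$-linear functor from the finite dimensional modules over the free algebra
$\K\langle\alpha_1,\alpha_2\rangle$ which preserves indecomposability and sends
nonisomorphic modules to nonisomorphic objects.

We use the classical passage to five subspaces. To a
$\K\langle\alpha_1,\alpha_2\rangle$-module $W$, attach $E=W\oplus W$ with the
subspaces $E_1=W\oplus0$, $E_2=0\oplus W$, and the graphs $E_3,E_4,E_5$ of
$1,\alpha_1,\alpha_2$. The linear maps $E\to E'$ that send each $E_j$ into
$E_j'$ are exactly the maps $g\oplus g$ with $g:W\to W'$ a homomorphism. The
spaces $E$, $E_j$ and $E/E_j$ are exact functors of $W$.

\begin{lemma}\label{lem_group}
Let $G$ be a linear algebraic group, not necessarily connected, whose unipotent
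radical $R$ has dimension at least $2$. Then the category of rational
$G$-modules is wild. The functor can be chosen to take its values among the
submodules of direct sums of copies of one module.
\end{lemma}

\begin{proof}
By \cite{Mostow}, $G=\Gamma\ltimes R$ with $\Gamma$ reductive. The vector group
$I=R/[R,R]$ has dimension at least $2$, since a nilpotent Lie algebra with one
generator is abelian. Passing to a quotient, we may assume $G=\Gamma\ltimes I$.

Let $\Gamma^\circ$ be the identity component of $\Gamma$, and put
$k=5[\Gamma:\Gamma^\circ]$. If a simple $\Gamma^\circ$-module $A_0$ has a
sufficiently dominant highest weight, then by Weyl's character formula
$A_0\otimes\Sym^kI^*$ has length $\dim\Sym^kI^*\geq k+1$. Choose a simple
$\Gamma$-module $A$ containing $A_0$. A simple $\Gamma$-module has length at
most $[\Gamma:\Gamma^\circ]$ over $\Gamma^\circ$. So we can write
\[
A\otimes\Sym^kI^*=B_1\oplus\dots\oplus B_5
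\]
with nonzero $\Gamma$-submodules $B_j$.

Let $X$ be the $G$-module of polynomial maps $I\to A$ of degree at most $k$, on
which $I$ acts by translations. Let $X'$ be the submodule of those of degree
less than $k$. Define
\[
Y(W)=(X'\otimes E)\oplus\bigoplus_{j=1}^5(B_j\otimes E_j)\ \subseteq\ X\otimes E.
\]
This is a $G$-submodule, and it is an exact functor of $W$.

Let $f:Y(W)\to Y(W')$ be a homomorphism. On the $I$-invariants $A\otimes E$, it
equals $1\otimes f_0$ for a linear map $f_0:E\to E'$, by Schur's lemma. Moreover
$f$ commutes with directional derivatives. If $y$ has degree at most $d$, then
its derivatives of order $d$ lie in $A\otimes E$. It follows that
\[
\deg\bigl(f(y)-(1\otimes f_0)(y)\bigr)<d.
\]
Taking $d=k$ gives $f_0(E_j)\subseteq E_j'$, so $f_0$ comes from a homomorphism
$W\to W'$. The assignment $f\mapsto f_0$ respects composition and identities.
Hence $Y(W)\cong Y(W')$ implies $W\cong W'$. An endomorphism with $f_0=0$ lowers
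degrees and is nilpotent. So if $W$ is indecomposable, the only idempotent
endomorphisms of $Y(W)$ are $0$ and $1$.
\end{proof}

\begin{lemma}\label{lem_lie}
Let $\fg$ be a Lie algebra with radical $\fr$.

(1) If $\dim\fr\geq2$, the category of $\fg$-modules is wild.

(2) If $\fr\neq0$ and $\varphi$ is an automorphism of $\fg$, the category of
$\varphi$-modules with $\Psi-1$ invertible is wild.
\end{lemma}

\begin{proof}
For a $\fg$-module $M$, let $G_M$ be the smallest closed subgroup of $GL(M)$
whose Lie algebra contains the image of $\fg$. In a rational $G_M$-module,
$G_M$ and $\fg$ have the same invariant vectors and subspaces. So these modules
form a full subcategory of the $\fg$-modules, and the two notions of
semisimplicity agree. Let $\fg^{\mathrm{ab}}=\fg/[\fg,\fg]$, and let
$M_0=\K\oplus\fg^{\mathrm{ab}}$ with the action $a(c,b)=(0,c\bar a)$.

(1) Let $M$ be the direct sum of $M_0$ and a faithful module, and let $R$ be the
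unipotent radical of $G_M$. The ideal $[\fg,\fr]$ annihilates every semisimple
module (\cite[Ch.~I, \S5.3]{Bourbaki}), in particular a faithful module of
$G_M/R$. So $[\fg,\fr]\subseteq\mathrm{Lie}\,R$. The group $G_M$ acts on $M_0$
through the vector group $\fg^{\mathrm{ab}}\cong\fr/[\fg,\fr]$. A reductive
group has no nontrivial unipotent quotient, so $R$ maps onto this vector group.
The kernel on Lie algebras contains $[\fg,\fr]$. Thus $\dim R\geq\dim\fr$, and
Lemma \ref{lem_group} applies.

(2) Let $M=\fg\oplus M_0\oplus\K^2$, where $\fg$ acts trivially on $\K^2$. Let
$\Psi$ be induced by $\varphi$ on the first two summands and equal to $J_2(1)$
on the third. If the adjoint module is semisimple, then $\fg$ is reductive with
$\fg^{\mathrm{ab}}\neq0$, and $M_0$ is not semisimple. So in any case $G_M$ is
not reductive.

Let $G$ be the closed subgroup generated by $G_M$ and $\Psi$, and let $R$ be its
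unipotent radical. The rational $G$-modules form a full subcategory of the
$\varphi$-modules. As $G_M$ is normal in $G$, its unipotent radical is a
nontrivial connected subgroup of $R$, and it acts trivially on $\K^2$. On the
other hand, $G$, and therefore $R$, acts on $\K^2$ through the whole additive
group. Hence $\dim R\geq2$, and Lemma \ref{lem_group} applies. Only finitely
many eigenvalues of $\Psi$ occur on the modules $Y(W)$. After multiplying $\Psi$
by a fixed scalar, none of them is $1$.
\end{proof}

\begin{remark}
The representation type of Lie algebras was studied by Makedonskii
(\cite{Mak}), where most cases of (1) are found. The preprint version of that
paper lists $\mathfrak{sl}_2\ltimes\K^2$, and its products with semisimple
algebras, as tame. They are wild by Lemma \ref{lem_group}, and we do not use the
results of \cite{Mak}.
\end{remark}

\begin{theorem}\label{thm_wild}
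(1) For every nonzero Lie-Yamaguti algebra $T$, the category $\Rep(T)$ is wild.

(2) For every infinitesimal $s$-manifold with $T\neq0$, the category
$\Rep(T,\sigma)$ is wild.

(3) The category $\Rep^{\mathrm r}(T,\sigma)$ is wild if and only if $T$ is not
$L$-semisimple.
\end{theorem}

\begin{proof}
Put $\fg=L(T)$.

(1) If the radical of $\fg$ has dimension at least $2$, apply
Lemma \ref{lem_lie} (1). Otherwise $\fg$ is reductive. If it is abelian, then
$T=\K e$ with zero products. In that case (R1)--(R6) say only that $\delta=0$,
so a representation is an arbitrary pair of operators $\rho(e)$, $\theta(e,e)$.

Suppose that $\fg$ is reductive and not abelian. By Lemma \ref{lem_supply}, we
can choose pairs $(N_j,v_j)$, $0\leq j\leq5$, such that no two of
$\K,N_0^*,N_1,\dots,N_5$ have a common constituent. Given a
$\K\langle\alpha_1,\alpha_2\rangle$-module $W$, let $\fg$ act trivially on $E$
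and $E/E_j$, and put
\[
M=E\oplus(N_0^*\otimes E)\oplus\bigoplus_{j=1}^5(N_j\otimes E/E_j).
\]
Define $i:E\to M$ and $p:M\to E$ by
\[
i(e)=\bigl(e,\,0,\,(v_j\otimes\bar e)_j\bigr),\qquad
p\bigl(e,\,\xi\otimes e',\,(m_j)_j\bigr)=e+\xi(v_0)e'.
\]
Construction \ref{const_ip} applies to these maps. The representation is
effective because $E_1\cap E_2=0$ and the $N_j$ have no trivial constituent. It
is minimal because $TN_0^*=\fg N_0^*=N_0^*$ and $v_0\neq0$.

A morphism $f:M\to M'$ preserves the seven summands. It satisfies $fi=i'f_0$ and
$p'f=f_0p$, where $f_0:E\to E'$ is its restriction to the first summand. The
first equation gives $f(v_j\otimes\bar e)=v_j\otimes\overline{f_0e}$. So
$f_0(E_j)\subseteq E_j'$, and $f$ is induced by $f_0$ on $N_j\otimes E/E_j$,
since $v_j$ generates $N_j$. The second equation shows that the image of
$f-1\otimes f_0$ on $N_0^*\otimes E$ is a submodule of $N_0^*\otimes E'$ which
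is killed by evaluation at $v_0$. As $v_0$ generates $N_0$, this image is zero.
Conversely, every $f_0$ respecting the five subspaces defines a morphism.
Together with Corollary \ref{cor_unique}, this shows that $W\mapsto\cR(M)$ is a
fully faithful exact functor to $\Rep(T)$.

(3) If $T$ is not $L$-semisimple, apply Lemma \ref{lem_lie} (2) with
$\varphi=L(\sigma)$. If it is, then by Theorem \ref{thm_list} an indecomposable
regular representation is determined by its composition factors and their
number. The modules with $\alpha_1=J_2(0)$ and $\alpha_2=cJ_2(0)$, $c\in\K$, are
pairwise nonisomorphic indecomposable self-extensions of a single module. An
exact functor preserving indecomposability would send them to isomorphic
objects. So $\Rep^{\mathrm r}(T,\sigma)$ is not wild.

(2) By (3), we may assume that $T$ is $L$-semisimple. In the proof of (1),
choose the $(N_j,v_j)$ as in the second part of Lemma \ref{lem_supply}. Then $M$
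is an $L(\sigma)$-module, with $\Psi$ acting trivially on the factors $E$ and
$E/E_j$. We have $\Psi i=i$ and $p\Psi=p$, so $M$ is a representation of
$(\fg,L(\sigma))$. All the morphisms found in (1) commute with $\Psi$. Hence
$W\mapsto\cR(M)$ is also a fully faithful exact functor to $\Rep(T,\sigma)$.
\end{proof}

\end{document}
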